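\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=160mm,textheight=238mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\title[Harmonic and Patterson measures on covering trees]{Coincidence of harmonic and Patterson measures on covering trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that harmonic measure on the universal covering tree of a finite graph can be equivalent to the Patterson measure while both are singular to the visibility measure. When no two vertices of degree two are adjacent, we determine all such trees. They fall into an explicit infinite sequence of families, the first of which has vertices of degrees $2$, $7$, $22$ and $289$. For these graphs, this completes the answer to a question of Kaimanovich studied by Lyons. The proof compares the Na\"im and Bowen--Margulis currents and solves the resulting Diophantine system.
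\end{abstract}
\maketitle

\section{Introduction}
The boundary of the universal cover of a closed negatively curved manifold carries three natural measure classes. The harmonic class comes from Brownian motion, the Patterson class from volume growth, and the visibility class from geodesics issued in a uniformly chosen direction. A classical conjecture predicts that two of them coincide only when the manifold is locally symmetric.

In this paper, we study the corresponding problem for graphs. Let $G$ be a finite connected graph, possibly with loops and multiple edges, in which every degree is at least two and some degree is at least three. Let $T$ be its universal covering tree and $\Lambda$ the exponential growth rate of balls in $T$. On the space of ends $\partial T$, the \emph{harmonic measure} is the exit law of simple random walk, and the \emph{visibility measure} is the exit law of non-backtracking random walk. The \emph{Patterson measure} is the conformal measure of exponent $\log\Lambda$.

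\begin{question}[Kaimanovich, see \cite{Lyo94}]
For which covering trees do two of these three measure classes coincide?
\end{question}

We call a vertex of degree at least three a \emph{branch vertex}. The graph is a union of \emph{segments}, that is, paths between branch vertices whose interior vertices have degree two. We say that $T$ is \emph{isotropic} if it is obtained from a regular or bipartite biregular tree by replacing every edge with a path of one fixed length. On such a tree the three classes agree.

Lyons \cite{Lyo94} gave an almost complete answer to the question. To our knowledge, what remains is the comparison of the harmonic and Patterson classes in the presence of vertices of degree two. In particular, we know of no earlier non-isotropic tree on which these two classes coincide. We show that such trees exist, and we classify them when all segments have length one or two. We call these segments \emph{short} and \emph{long}, respectively.

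\begin{definition}\label{def:family}
Let $n\ge6$ with $n\equiv2\pmod4$, and put $k=(n^2-2)/2$. The family $\cT_n$ consists of the covering trees in which every branch vertex has one of the following types, and type $B$ occurs.
\begin{itemize}
\item Type $A$: it has $n+1$ segments, all short and ending at vertices of type $B$ or $B_0$.
\item Type $B$: it has $(n-1)(n-2)/4$ short segments ending at vertices of type $A$, and $k$ long segments ending at vertices of type $C$.
\item Type $B_0$: it has $n(n-1)/2$ segments, all short and ending at vertices of type $A$.
\item Type $C$: it has $k^2$ segments, all long and ending at vertices of type $B$.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that no two vertices of degree two in $T$ are adjacent. Then the harmonic and Patterson classes coincide if and only if $T$ is isotropic or belongs to some $\cT_n$. Every $\cT_n$ contains the covering tree of a finite simple graph. For $T\in\cT_n$, we have $\Lambda^2=n(n+1)(n-2)/2$, and the common class is singular to the visibility class.
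\end{theorem}

For $n=6$, the types $A$, $B$ and $C$ have degrees $7$, $22$ and $289$, and $\Lambda=\sqrt{84}$. On this tree, simple random walk has no dimension drop, although it prefers some segments to others at every vertex of type $B$.

Theorem~\ref{thm:main} rests on a criterion that holds for every covering tree. For a segment $e$, write $L(e)$ for its length, and write $d(x)$ for the degree of a vertex $x$.

\begin{theorem}\label{thm:criteria}
Any two of the three classes are either equal or mutually singular. With $e$ ranging over the segments of $G$ and $x,y$ denoting the endpoints of $e$, the following hold.
\begin{enumerate}
\item The harmonic and visibility classes coincide if and only if $L(e)/(1-1/d(x)-1/d(y))$ is constant.
\item The Patterson and visibility classes coincide if and only if $((d(x)-1)(d(y)-1))^{1/L(e)}$ is constant.
\item The harmonic and Patterson classes coincide if and only if there are $z>1$ and a positive function $g$ on the branch vertices of $G$ such that
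\[
g(x)g(y)=\frac{L(e)^2z^{L(e)}}{(z^{L(e)}-1)^2}
\]
for every $e$ and, for every $x$, the numbers $g(x)/L(e)-1/(z^{L(e)}-1)$, indexed by the oriented segments $e$ leaving $x$, are positive and sum to one. In this case $z=\Lambda^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:triple}
All three classes coincide if and only if $T$ is isotropic. Each pair of classes can coincide without the third.
\end{theorem}

Two qualifications are in order. First, when segments of length three or more are allowed, we do not list all solutions of the system in Theorem~\ref{thm:criteria}(3). Second, our account of \cite{Lyo94} is based on its abstract and on recollection of its contents. Parts (1) and (2) of Theorem~\ref{thm:criteria}, and the case without vertices of degree two, should be credited to Lyons. We also claim no priority for the first sentence of Theorem~\ref{thm:triple}. We prove these statements so that the picture is complete. The contribution of this paper is Theorem~\ref{thm:main}.

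\subsection{Related work}
For negatively curved surfaces, Katok \cite{Kat82,Kat88} and Ledrappier \cite{Led90} proved that a coincidence of two of the classes forces constant curvature. In higher dimensions, the comparison of the Patterson and visibility classes is Katok's entropy conjecture, a proof of which is given in \cite{OAI26}. Our results do not address the two remaining comparisons for manifolds.

For covering trees, Eisner and Hoory \cite{EH24} showed that the condition in Theorem~\ref{thm:criteria}(2) characterizes the graphs for which the entropy of non-backtracking random walk equals $\log\Lambda$. On nondegenerate Galton--Watson trees, Lyons, Pemantle, and Peres \cite{LPP95} proved that harmonic measure never has full dimension.

For finitely supported random walks on hyperbolic groups with word metrics, Gou\"ezel, Math\'eus, and Maucourant \cite{GMM18} proved that harmonic measure can have full dimension only if the group is virtually free. Mairesse and Math\'eus \cite{MM07} studied when this happens on free products of cyclic groups. Singularity with respect to Lebesgue measure has recently been established for cocompact Fuchsian groups by B\'enard \cite{Ben26} and by Kosenko and Tiozzo \cite{KT26}, and for cocompact Kleinian groups by Bogachev \cite{Bog26}.

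We describe boundary measures by the masses that they give to the branches at each vertex. This description goes back to Dynkin and Malyutov \cite{DM61}. For free groups, such measures are called multiplicative Markov measures; see Kaimanovich \cite{Kai26} for their history and theory.

\subsection{Outline of the proof}
Each of the three classes is represented by a Markov chain on oriented segments. By ergodicity, two classes coincide only if their chains are identical, and then the associated currents on pairs of ends are proportional. The Na\"im current and the Bowen--Margulis current are each characterized by a local identity on every segment. Imposing both identities gives Theorem~\ref{thm:criteria}(3).

When the segments have lengths one and two, we solve this system in three steps. A positivity argument shows that no long segment joins two vertices that also carry short segments. Locating the Galois conjugates of $\Lambda^2$ then shows that it is an integer. Finally, two divisibility arguments leave only the families $\cT_n$.

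\subsection{Organization of the paper}
Section~\ref{sec:prelim} puts the three measures in a common form. Section~\ref{sec:currents} introduces their currents and proves Theorem~\ref{thm:criteria}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:triple} in Section~\ref{sec:triple}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Splittings}
From now on, a vertex means a branch vertex, and segments are oriented. A segment $e$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e\ne e$. We write $e\to f$ if $o(f)=t(e)$ and $f\ne\bar e$. The relation $\to$ on the segments of $G$ is irreducible; see, for example, \cite[Section~2.1]{EH24}. Functions on $G$ are identified with their lifts to $T$. For a segment $e$ of $T$, let $\partial_e$ be the set of ends whose ray from $o(e)$ begins with $e$.

\begin{definition}
A \emph{splitting} is a positive function $p$ on the segments of $G$ such that $\sum_{o(e)=x}p(e)=1$ for every vertex $x$. We set
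\[
F_p(e)=\frac{p(e)}{1-p(\bar e)}.
\]
For a vertex $x$ of $T$, let $\rho^p_x$ be the law of the ray from $x$ whose first segment is distributed according to $p$, and which passes from $e$ to $f$ with probability $p(f)/(1-p(\bar e))$ whenever $e\to f$.
\end{definition}

By construction,
\begin{equation}\label{eq:mult}
\rho^p_{o(e)}=F_p(e)\,\rho^p_{t(e)}\quad\text{on }\partial_e.
\end{equation}
Since $\partial T=\partial_e\sqcup\partial_{\bar e}$, the class of $\rho^p_x$ does not depend on $x$.

Conversely, let $(\rho_x)$ be a family of fully supported probability measures on $\partial T$, equivariant under deck transformations, such that $\rho_{o(e)}$ and $\rho_{t(e)}$ are proportional on $\partial_e$ for every $e$. Put $p(e)=\rho_{o(e)}(\partial_e)$. Evaluating on $\partial_e$ shows that the constant of proportionality is $F_p(e)$. Induction along rays then gives $\rho_x=\rho^p_x$. We call $p$ the splitting of the family.

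\subsection{The three measures}
The visibility measures have the splitting $p_{\mathrm V}(e)=1/d(o(e))$.

Simple random walk from $o(e)$ must visit $t(e)$ in order to converge to a point of $\partial_e$. By the strong Markov property, the harmonic measures therefore have a splitting $p_{\mathrm H}$. Let $\cC(e)$ be the effective conductance from $o(e)$ to infinity through $e$. It is positive, since the branch through $e$ contains a binary tree with boundedly subdivided edges. We use two standard facts about electrical networks on trees \cite{LP16}: harmonic measure is the unit current flow to infinity, and conductances obey the series and parallel laws. They give
\begin{equation}\label{eq:network}
p_{\mathrm H}(e)=\frac{\cC(e)}{\sum_{o(f)=o(e)}\cC(f)},\qquad
\frac1{\cC(e)}=L(e)+\frac1{\sum_{e\to f}\cC(f)}.
\end{equation}

The Patterson measures form an equivariant family $(\mu_x)$ of nonzero finite measures such that $\mu_{o(e)}=\Lambda^{-L(e)}\mu_{t(e)}$ on $\partial_e$; see \cite{Coo93} for existence. The masses $v(e)=\mu_{o(e)}(\partial_e)$ satisfy
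\begin{equation}\label{eq:PF}
v(e)=s^{-L(e)}\sum_{e\to f}v(f)
\end{equation}
with $s=\Lambda$. The matrix of this system is irreducible, and its spectral radius is strictly decreasing in $s$. By the Perron--Frobenius theorem, \eqref{eq:PF} has a nonzero nonnegative solution only for $s=\Lambda$, and this solution is positive and unique up to scale. We write $p_{\mathrm P}$ for the splitting of the normalized Patterson measures.

\subsection{Dichotomy for measure classes}
\begin{lemma}\label{lem:dichotomy}
If $p\ne p'$ are splittings, then $\rho^p_x\perp\rho^{p'}_x$.
\end{lemma}
\begin{proof}
The two measures are laws of irreducible Markov chains on the segments of $G$. By the ergodic theorem, a typical trajectory determines the transition matrix. It therefore suffices to show that the matrix determines the splitting. Let $f,f'$ have the same origin. Since the degree is at least three, there is a segment $e$ with $e\to f$ and $e\to f'$. The ratio of the two transition probabilities is $p(f)/p(f')$. These ratios determine $p$.
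\end{proof}

\section{Currents on the boundary}\label{sec:currents}
\subsection{Reversible splittings}
\begin{definition}
A splitting $p$ is \emph{reversible} if there is a positive function $g$ on the vertices of $G$ such that
\[
J(e)=\frac{p(e)(1-p(e))}{g(o(e))}
\]
satisfies $J(e)=J(\bar e)$ for every $e$. Equivalently, $F_p(e)/F_p(\bar e)=g(o(e))/g(t(e))$.
\end{definition}

By \eqref{eq:mult}, this says that the measures $g(x)^{-1}\rho^p_x\otimes\rho^p_x$, each restricted to the pairs of ends separated by $x$, agree on overlaps. They then define an invariant measure on pairs of distinct ends, the \emph{current} of $p$, and $J(e)$ is the mass of the geodesics passing through $e$. For $p_{\mathrm V}$, $p_{\mathrm H}$ and $p_{\mathrm P}$, we obtain the Liouville, Na\"im and Bowen--Margulis currents, respectively. The splitting $p_{\mathrm V}$ is reversible with $g=(d-1)/d^2$ and $J=1$. The next two lemmas characterize the other two cases.

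\begin{lemma}\label{lem:naim}
A splitting $p$ equals $p_{\mathrm H}$ if and only if there is a positive function $g$ such that
\begin{equation}\label{eq:H}
g(o(e))\bigl(1-p(e)-p(\bar e)\bigr)=L(e)\,p(e)\bigl(1-p(e)\bigr)
\end{equation}
for every $e$. In this case $p$ is reversible, with $J(e)=(1-p(e)-p(\bar e))/L(e)$.
\end{lemma}
\begin{proof}
Write $x=o(e)$, $y=t(e)$, $L=L(e)$, $p=p(e)$ and $\bar p=p(\bar e)$. For the harmonic splitting, let $g(x)=1/\sum_{o(f)=x}\cC(f)$. Then \eqref{eq:network}, applied to $e$ and $\bar e$, reads
\begin{equation}\label{eq:series}
\frac{g(x)}{p}=L+\frac{g(y)}{1-\bar p},\qquad
\frac{g(y)}{\bar p}=L+\frac{g(x)}{1-p}.
\end{equation}
Eliminating $g(y)$ gives \eqref{eq:H}.

Conversely, \eqref{eq:H} for $e$ and $\bar e$ implies \eqref{eq:series} by substitution. Hence $\cC'(e)=p(e)/g(o(e))$ is a positive solution of the recursion in \eqref{eq:network}. Suppose that $\theta=\max_e\cC'(e)/\cC(e)>1$. Writing $S(e)=\sum_{e\to f}\cC(f)$, we get
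\[
\cC'(e)\le\frac{\theta}{\theta L(e)+1/S(e)}<\theta\,\cC(e)
\]
for every $e$, which is a contradiction. Thus $\cC'\le\cC$, and by symmetry $\cC'=\cC$. Therefore $p=p_{\mathrm H}$. The formula for $J$ is a restatement of \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:BM}
A splitting $p$ equals $p_{\mathrm P}$ if and only if it is reversible and there is $z>1$ such that
\begin{equation}\label{eq:P}
\Bigl(\frac1{p(e)}-1\Bigr)\Bigl(\frac1{p(\bar e)}-1\Bigr)=z^{L(e)}
\end{equation}
for every $e$. In this case $z=\Lambda^2$.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:P} says that $F_p(e)F_p(\bar e)=z^{-L(e)}$. For $p=p_{\mathrm P}$, we have
\[
F_p(e)=\Lambda^{-L(e)}\,\frac{\mu_{t(e)}(\partial T)}{\mu_{o(e)}(\partial T)}.
\]
This gives \eqref{eq:P} with $z=\Lambda^2$, and reversibility with $g(x)=\mu_x(\partial T)^{-2}$.

Conversely, the two conditions give $F_p(e)=z^{-L(e)/2}\sqrt{g(o(e))/g(t(e))}$. Since $p(e)=F_p(e)\sum_{e\to f}p(f)$, the vector $v(e)=p(e)/\sqrt{g(o(e))}$ solves \eqref{eq:PF} with $s=\sqrt z$. Uniqueness in \eqref{eq:PF} gives $z=\Lambda^2$ and $p=p_{\mathrm P}$.
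\end{proof}

\subsection{Comparison of the currents}
\begin{proposition}\label{prop:HP}
A splitting $p$ satisfies $p=p_{\mathrm H}=p_{\mathrm P}$ if and only if there is $z>1$ such that \eqref{eq:P} holds and the quantity
\begin{equation}\label{eq:g}
g(o(e))=L(e)\Bigl(p(e)+\frac1{z^{L(e)}-1}\Bigr)
\end{equation}
depends only on $o(e)$. In this case $z=\Lambda^2$. Moreover, given \eqref{eq:g}, condition \eqref{eq:P} is equivalent to
\begin{equation}\label{eq:gg}
g(o(e))\,g(t(e))=\frac{L(e)^2z^{L(e)}}{(z^{L(e)}-1)^2}.
\end{equation}
\end{proposition}
\begin{proof}
We keep the abbreviations from the proof of Lemma~\ref{lem:naim}. Equation~\eqref{eq:P} is equivalent to
\begin{equation}\label{eq:P2}
1-p-\bar p=(z^L-1)\,p\bar p.
\end{equation}
Under this condition,
\[
\frac{p(1-p)}{1-p-\bar p}=\frac{1-p}{(z^L-1)\bar p}=p+\frac1{z^L-1},
\]
so \eqref{eq:H} is equivalent to \eqref{eq:g}. Since \eqref{eq:H} implies reversibility, the first two assertions follow from Lemmas~\ref{lem:naim} and~\ref{lem:BM}. Substituting \eqref{eq:g} for $e$ and $\bar e$ into \eqref{eq:gg} and expanding gives \eqref{eq:P2}.
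\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
By Lemma~\ref{lem:dichotomy}, two classes coincide if their splittings are equal, and are mutually singular otherwise. For $p=p_{\mathrm V}$, equation \eqref{eq:H} says that $L(e)/(1-1/d(x)-1/d(y))$ depends only on the origin $x$. This expression is unchanged by reversing $e$, so by connectivity it must be constant. This proves (1). Part (2) is Lemma~\ref{lem:BM} for $p_{\mathrm V}$, and part (3) is Proposition~\ref{prop:HP}.
\end{proof}

\begin{remark}\label{rem:one-length}
Suppose that all segments have the same length and that $p_{\mathrm H}=p_{\mathrm P}$. Then \eqref{eq:g} forces $p=p_{\mathrm V}$, and \eqref{eq:P} says that $(d(x)-1)(d(y)-1)$ is constant over segments. Hence $T$ is isotropic. Conversely, an isotropic tree satisfies (1) and (2) of Theorem~\ref{thm:criteria}, so its three classes coincide.
\end{remark}

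\section{Proof of the main theorem}\label{sec:main}
In this section, every segment has length one or two. A vertex is \emph{mixed} if it carries segments of both lengths, and \emph{pure} otherwise. Put $Z=z+1$.

Condition \eqref{eq:g} requires $p$ to take a single value $\alpha$ on the short segments leaving a given vertex, and a single value $\beta$ on the long ones. At a pure vertex, this value is the reciprocal of the degree. At a mixed vertex, the remaining requirement is $\alpha+1/(z-1)=2\beta+2/(z^2-1)$, that is,
\begin{equation}\label{eq:mixed}
2\beta=\alpha+\frac1Z.
\end{equation}

\subsection{The exceptional families}
\begin{proposition}\label{prop:examples}
Every $\cT_n$ contains the covering tree of a finite simple graph. For $T\in\cT_n$, we have $p_{\mathrm H}=p_{\mathrm P}\ne p_{\mathrm V}$ and $\Lambda^2=n(n+1)(n-2)/2$.
\end{proposition}
\begin{proof}
Let $b=(n-1)(n-2)/4$. Take vertices $A_{l,j}$, $B_{i,j}$ and $C_i$ for $1\le l\le b$, $1\le i\le n+1$ and $1\le j\le k$. Join each $B_{i,j}$ to every $A_{l,j}$ by an edge, and to $C_i$ by $k$ internally disjoint paths of length two. The resulting graph is simple and connected, and its covering tree belongs to $\cT_n$.

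Now let $T\in\cT_n$ and $z=n(n+1)(n-2)/2$, so that $Z=k(n-1)$. Let $p$ equal $1/(n+1)$ on segments leaving type $A$, and $1/k^2$ on segments leaving type $C$. On the short and long segments leaving types $B$ and $B_0$, let $p$ equal
\begin{equation}\label{eq:values}
\alpha=\frac2{n(n-1)},\qquad \beta=\frac{n+2}{2kn},
\end{equation}
respectively. This is a splitting, because at a vertex of type $B$ we have
\[
b\alpha+k\beta=\frac{n-2}{2n}+\frac{n+2}{2n}=1,
\]
and the other types are immediate. Equation~\eqref{eq:mixed} holds since $2k+n=(n+2)(n-1)$. Finally,
\[
n\Bigl(\frac1\alpha-1\Bigr)=z,\qquad
(k^2-1)\Bigl(\frac1\beta-1\Bigr)=\frac{n^2(n^2-4)}4\cdot\frac{(n-2)(n+1)^2}{n+2}=z^2,
\]
which is \eqref{eq:P} for short and long segments. Proposition~\ref{prop:HP} gives $p=p_{\mathrm H}=p_{\mathrm P}$ and $\Lambda^2=z$. Since $1/\alpha-1=z/n<z$, we have $\alpha>1/Z$. Hence $\beta<\alpha$ by \eqref{eq:mixed}, and so $p\ne p_{\mathrm V}$.
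\end{proof}

\subsection{Neighbors of a mixed vertex}
For the rest of the section, assume that $p=p_{\mathrm H}=p_{\mathrm P}$ and that both lengths occur. By connectivity, there is a mixed vertex.

\begin{lemma}\label{lem:long}
Every long segment leaving a mixed vertex ends at a pure vertex of degree greater than $Z$.
\end{lemma}
\begin{proof}
We first show that $p<1/2$ on short segments. This is clear at a vertex with at least two short segments, since its degree is at least three. A vertex with exactly one short segment has at least two long ones, so \eqref{eq:mixed} gives $2\alpha<\alpha+2\beta\le1$.

By \eqref{eq:P}, it follows that $1/p-1<z$, that is, $p>1/Z$, on every short segment. By \eqref{eq:mixed}, we then have $\beta>1/Z$ at every mixed vertex. If $e$ is a long segment leaving a mixed vertex, \eqref{eq:P} now gives $1/p(\bar e)-1>z$, so $p(\bar e)<1/Z$. Hence $t(e)$ is pure, and its degree is $1/p(\bar e)>Z$.
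\end{proof}

Fix a mixed vertex $x$ with $b_1$ short and $b_2$ long segments. Let $u$ be the end of a long segment from $x$, and let $c=d(u)$. Let $y$ be the end of a short segment from $x$; we allow $y=x$. Suppose that $y$ has $b_1'\ge1$ short and $b_2'\ge0$ long segments.

\begin{lemma}\label{lem:integer}
The number $z$ is an integer.
\end{lemma}
\begin{proof}
Put $N=2b_1+b_2$ and $N'=2b_1'+b_2'$. Solving \eqref{eq:mixed} together with $b_1\alpha+b_2\beta=1$ gives
\[
\alpha=\frac{2Z-b_2}{NZ},\qquad\beta=\frac{Z+b_1}{NZ}
\]
at $x$. The analogous formula for $\alpha$ holds at $y$, including when $b_2'=0$. Applying \eqref{eq:P} to the segments from $x$ to $u$ and to $y$, we find that $Y=Z$ solves both
\begin{gather}
P(Y):=(Y-1)^2(Y+b_1)-(c-1)\bigl((N-1)Y-b_1\bigr)=0,\label{eq:E1}\\
\bigl((N-2)Y+b_2\bigr)\bigl((N'-2)Y+b_2'\bigr)=(Y-1)(2Y-b_2)(2Y-b_2').\label{eq:E2}
\end{gather}
Since $P$ is monic with integer coefficients, $Z$ is an algebraic integer. Its conjugates solve both equations. We have
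\[
P(-b_1)=(c-1)Nb_1>0,\qquad P(0)=cb_1>0,\qquad P(1)=-(c-1)(b_1+b_2-1)<0.
\]
Thus the two roots of $P$ other than $Z$ lie in $(-\infty,-b_1)$ and in $(0,1)$. We show that neither solves \eqref{eq:E2}.

If $Y<-1$, both factors on the left of \eqref{eq:E2} are negative, because $N-2\ge\max\{b_2,1\}$ and $N'-2\ge\max\{b_2',1\}$. All three factors on the right are negative as well, so the two sides have opposite signs.

If $0<Y<1$, then $|Y-1|<1$ and $|2Y-b_2|<b_2$. Also $|2Y-b_2'|\le(N'-2)Y+b_2'$, where for $b_2'=0$ we use $N'\ge6$. Hence the right side is smaller than the left side in absolute value.

Therefore $Z$ has no other conjugate, and it is an integer.
\end{proof}

\begin{lemma}\label{lem:short}
The vertex $y$ is pure.
\end{lemma}
\begin{proof}
Suppose that $y$ is mixed. Let $u'$ be the end of a long segment from $y$, and let $c'=d(u')$. By Lemma~\ref{lem:long}, the vertices $u,u'$ are pure and $c,c'>Z$. Equation~\eqref{eq:gg} gives
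\[
g(u)g(u')=\frac{g(u)g(x)\cdot g(y)g(u')}{g(x)g(y)}=\frac{16z^3}{(z-1)^2Z^4}.
\]
By \eqref{eq:g}, we have $g(u)=2(z^2-1+c)/(c(z^2-1))$, and similarly for $u'$. Hence
\[
Z^2(z^2-1+c)(z^2-1+c')=4z^3cc'.
\]
Let $M=4z^2+3z+1$, so that $4z^3-Z^2=(z-1)M$. Expanding the last display and dividing by $z-1$, we obtain
\[
\theta:=\frac{cc'}{Z^3}=\frac{z^2-1+c+c'}{M}.
\]
Since $c+c'>2Z$, we have $\theta>Z^2/M>1/4$. Moreover,
\[
0<(c-Z)(c'-Z)=Z\bigl(z^2+z-\theta(3z^2+z)\bigr).
\]
Therefore,
\begin{equation}\label{eq:theta}
\frac14<\theta<\frac{z+1}{3z+1}.
\end{equation}

By Lemma~\ref{lem:integer}, $\theta$ is rational, and its denominator divides both $Z^3$ and $M=Z(4z-1)+2$. If $Z$ is odd or divisible by four, the denominator is thus at most two. This contradicts \eqref{eq:theta}, whose upper bound is at most $3/7$ for $z\ge2$. If $Z\equiv2\pmod4$, the denominator divides eight. In that case $z\ge5$, so \eqref{eq:theta} gives $1/4<\theta<3/8$, which is again impossible.
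\end{proof}

\subsection{The Diophantine system}
\begin{proposition}\label{prop:solve}
Let $n=d(y)-1$ and $k=(n^2-2)/2$. Then $n\ge6$, $n\equiv2\pmod4$, and
\[
b_1=\frac{(n-1)(n-2)}4,\qquad b_2=k,\qquad c=k^2,\qquad Z=k(n-1).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:short} and \eqref{eq:P}, we have $\alpha=n/(z+n)$ at $x$. Substituting this and \eqref{eq:mixed} into $b_1\alpha+b_2\beta=1$ gives
\[
2b_1n+b_2(n+1)+r=2Z+2n-2,\qquad\text{where }r=\frac{b_2(n-1)}Z.
\]
Thus $r$ is a positive integer. If $r\ge2$, then $b_2(n+1)>2Z$ and the left side is too large. Hence $r=1$, and we obtain
\begin{equation}\label{eq:b1}
Z=b_2(n-1),\qquad 2b_1n=b_2(n-3)+2n-3.
\end{equation}
By parity, $b_2$ is odd and $n$ is even. The second equation can also be written as
\begin{equation}\label{eq:j}
3(b_2+1)=jn,
\end{equation}
where $j=b_2+2-2b_1$ is an odd integer, necessarily positive.

Next, \eqref{eq:gg} gives $g(u)/g(y)=4z/Z^2$, while \eqref{eq:g} gives
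\[
g(u)=\frac2c+\frac2{z^2-1},\qquad g(y)=\frac1{n+1}+\frac1{z-1}.
\]
Solving for $c$ and using \eqref{eq:b1}, we get
\begin{equation}\label{eq:c}
c=\frac{(n+1)Z^2}{2z+n+1}=\frac{(n^2-1)\,b_2^2}{2b_2+1}.
\end{equation}
Since $2b_2+1$ is coprime to $b_2$, the number $D=(n^2-1)/(2b_2+1)$ is a positive integer.

We claim that $D=1$. By \eqref{eq:j}, we have $(2jn-3)D=3n^2-3$. Reducing modulo $n$ shows that $3D=3+in$ for an integer $i\ge0$. Substituting this back gives
\[
n(2ij-9)=3(i-2j).
\]
As $n$ is even, so is $i$. Suppose that $i\ge2$. If $j\ge3$, the left side is at least $12i-18$ and the right side is at most $3i-18$, a contradiction. If $j=1$, then $n=3(i-2)/(2i-9)$. This equals $0$ for $i=2$, equals $-6$ for $i=4$, and is at most $4$ for $i\ge6$. But \eqref{eq:j} gives $n\ge6$, again a contradiction. Hence $i=0$ and $D=1$.

It follows that $b_2=k$, and \eqref{eq:c} gives $c=k^2$. Finally, \eqref{eq:b1} gives $Z=k(n-1)$ and $b_1=(n-1)(n-2)/4$. For even $n$, this is a positive integer exactly when $n\ge6$ and $n\equiv2\pmod4$.
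\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dichotomy}, Remark~\ref{rem:one-length} and Proposition~\ref{prop:examples}, it remains to show that $T\in\cT_n$ for some $n$ whenever $p_{\mathrm H}=p_{\mathrm P}$ and both lengths occur.

The relation $Z=(n^2-2)(n-1)/2$ determines $n$, so Proposition~\ref{prop:solve} gives the same $n$ for every choice of $x$, $y$ and $u$. Label all mixed vertices by $B$. Label the pure vertices with short segments by $A$ if their degree is $n+1$, and by $B_0$ if it is $n(n-1)/2$. Label the pure vertices with $k^2$ long segments by $C$. We check that the neighbors of each labeled vertex are labeled as in Definition~\ref{def:family}.

For label $B$, this is Lemmas~\ref{lem:long} and~\ref{lem:short} and Proposition~\ref{prop:solve}. By \eqref{eq:P}, the values of $p$ at such a vertex are the numbers $\alpha,\beta$ in \eqref{eq:values}. Let $e$ leave a vertex with one of the other labels, and use \eqref{eq:P} to compute $p(\bar e)$.
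\begin{itemize}
\item For label $A$, we get $p(\bar e)=\alpha$. Thus $t(e)$ is mixed, or pure of degree $n(n-1)/2$.
\item For label $B_0$, we get $p(\bar e)=1/(n+1)\ne\alpha$. Thus $t(e)$ is pure of degree $n+1$.
\item For label $C$, we get $p(\bar e)=\beta$. The number $1/\beta=n(n^2-2)/(n+2)$ is not an integer, since $n+2$ does not divide $4$. Thus $t(e)$ is mixed.
\end{itemize}
By connectivity, every vertex is labeled, and $T\in\cT_n$.
\end{proof}

\section{Coincidence of all three classes}\label{sec:triple}
We now allow segments of arbitrary length.

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
By Remark~\ref{rem:one-length}, for the first assertion it suffices to show that all segments have the same length when $p_{\mathrm H}=p_{\mathrm P}=p_{\mathrm V}$. Suppose not. Then some vertex $x$ carries segments of lengths $r\ell<s\ell$, where $r$ and $s$ are coprime. Let $q=d(x)-1\ge2$, and let $b+1\ge3$ be the degree of the other end of the shorter segment. Put $m=z^\ell$ and $h=s-r$.

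By \eqref{eq:P}, we have $m^r=qb$, and $m^s$ is an integer. Since $r$ and $s$ are coprime, $m$ is rational, and hence is an integer with $m\ge2$. Comparing \eqref{eq:g} for the two segments gives
\[
r(b+1)(m^s-1)=s(bm^h+1)(m^r-1).
\]
With $\delta=r-hb$, this expands to $(\delta m^h-s)qb+sbm^h=rb-h$. Hence $b$ divides $h$, and
\begin{equation}\label{eq:triple}
q(s-\delta m^h)=sm^h-r+\frac hb.
\end{equation}
In particular $h\ge b\ge2$. Since $r$ and $h$ are coprime, $\delta\ne0$.

Suppose that $\delta>0$. The right side of \eqref{eq:triple} is positive, so $s>\delta m^h$. As $s=h(b+1)+\delta$, this reads
\[
h(b+1)>\delta(m^h-1).
\]
Since $b\le h$, we get $m^h\le h(h+1)$, and so $h\le4$. The case $h=3$ is excluded, because then $b=3$ divides $m$. The cases $h=2$ and $h=4$ both force $m=2$, $b=h$ and $\delta=1$. They give $(r,s,q)=(5,7,16)$ and $(17,21,2^{15})$, for which \eqref{eq:triple} would read $48=24$ and $5\cdot2^{15}=320$.

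Suppose that $\delta<0$. The right side of \eqref{eq:triple} is less than $sm^h+s$, so $q|\delta|<s$. If $r\le h$, then $|\delta|\ge h\ge s/2$, contradicting $q\ge2$. Hence $h<r$, and
\[
2^r\le m^r=qb<\frac{sb}{|\delta|}\le(2r-1)(r-1).
\]
This forces $r\le5$, so $(h,b,r)$ is one of $(2,2,3)$, $(3,3,4)$, $(3,3,5)$, $(4,2,5)$ and $(4,4,5)$. Only the first satisfies $2^r<sb/|\delta|$. It forces $m=2$ and $q=4$, for which \eqref{eq:triple} would read $36=18$. This proves the first assertion.

For the second assertion, take a finite connected graph with degrees in $\{3,4\}$ that is neither regular nor bipartite biregular. Replace each edge $xy$ by a path of length $12(1-1/d(x)-1/d(y))$. By Theorem~\ref{thm:criteria}(1), the harmonic and visibility classes coincide. Likewise, take such a graph with degrees in $\{3,5\}$ and use the lengths $\log_2((d(x)-1)(d(y)-1))$. By Theorem~\ref{thm:criteria}(2), the Patterson and visibility classes coincide. Neither covering tree is isotropic, so in each case the third class is singular to the other two. The remaining pair is provided by Theorem~\ref{thm:main}.
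\end{proof}

\end{document}
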